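\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{dsfont}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rad}{rad}
\newcommand{\unit}{\mathds{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\mD}{\mathfrak{D}}

\title{Simple polynomial functors in $\Ver_4^+$ without odd reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the classification of simple polynomial functors in $\Ver_4^+$, due to Coulembier and Hu. The classification of simple $\GL(P)$-representations, the tables for $\GL(\unit+P)$ and the odd reflections in the original proof are replaced by one product of two $3\times 3$ matrices. We also show that each simple functor is the tensor product of the two simple functors attached to the partitions that label it.
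\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The strict polynomial functors of \cite{FS} describe the polynomial representations of all general linear groups at once, and the simple ones are indexed by partitions. For super vector spaces in characteristic $p>2$, see \cite{Ax}, the simple functors of degree $d$ are indexed by pairs of partitions with $|\lambda|+p|\mu|=d$. This goes back to Donkin's work \cite{Do} on Schur superalgebras, which Brundan and Kujawa \cite{BK} extended to every $\GL(m|n)$ using odd reflections.

Coulembier \cite{Co} attached polynomial functors to an arbitrary symmetric tensor category. In characteristic $2$ the role of super vector spaces is played by $\Ver_4^+$, whose objects are the sums $m\unit+nP$ of copies of the unit and of its projective cover. Coulembier and Hu proved in \cite[Theorems~4.8 and~4.14]{CH} that the simple polynomial functors of degree $d$ on $\Ver_4^+$ are indexed by the pairs with $|\lambda|+4|\mu|=d$, and that on large objects they give the simple representations $L(\lambda|\chi^\mu)$. Their argument starts from Hu's classification \cite{Hu} of the simple $\GL(P)$-representations and from the tensor product and weight computations for $\GL(P)$ and $\GL(\unit+P)$ in that paper. From these they derive odd reflections, and they conclude by an induction on $n$ in which the Borel subgroup changes.

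In this paper we prove the same two theorems, as Theorems~\ref{thm:rep} and~\ref{thm:fun}, without these ingredients. For large $m$, the highest weight of a polynomial representation vanishes on the last copy of $\unit$. That coordinate cannot be raised, since the weight is highest, and it cannot be lowered, since the representation is polynomial. The highest weight space is therefore itself a representation of $\GL(\unit+P)$, for each copy of $P$, adjacent to $\unit$ or not. One matrix product then shows that $\GL(P)$ acts on it by a power of $\chi$. The idea of using a spare copy of $\unit$ to reduce to $\GL(\unit+P)$ comes from \cite{CH}. The new points are that the reduction needs no change of Borel subgroup, and that the remaining case needs no list of simple representations.

Sections~\ref{sec:prel} and~\ref{sec:gen} fix notation and adapt the textbook highest weight arguments of \cite{Gr} and \cite[II.2]{Ja}. From \cite{CH,Co,Hu} we use only the basic set-up. The classification is proved in Section~\ref{sec:main}. That section ends with a tensor product formula, not needed for the classification, which appears in \cite[Remark~4.18]{CH} as a consequence of a conjecture from \cite{Hu}. We do not revisit the subsequent results of \cite{CH} on additive and exact functors, or its combinatorial rule for evaluation on small objects.

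\section{Preliminaries}\label{sec:prel}

The field $k$ is algebraically closed of characteristic $2$.

\subsection{Algebras in $\Ver_4^+$}

An object of $\Ver_4^+$ is a finite-dimensional vector space with an operator $\delta\colon v\mapsto v'$ of square zero. On tensor products $\delta$ acts by the Leibniz rule, and the braiding is $v\otimes w\mapsto w\otimes v+w'\otimes v'$. The indecomposable objects are $\unit=k$ and $P=k[\delta]/\delta^2$.

We write $A$ for a commutative algebra in the ind-completion of $\Ver_4^+$. This is an associative $k$-algebra with a derivation $\delta$ of square zero such that $ab+ba=a'b'$. It follows that $\ker\delta$ is central and contains all $a'$ and $a^2$, and that
\begin{equation}\label{eq:squares}
(a')^2=0,\qquad (a+b)^2=a^2+b^2+a'b',\qquad (ab)^2=a^2b^2+aba'b'.
\end{equation}
The free algebra $\Sym P$ on one generator $y$ has basis $y^r,y^ry'$, with $r\ge0$. Since $\Sym$ turns direct sums into tensor products, a free algebra on several generators has the corresponding basis of ordered monomials.

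\subsection{Matrices in $\Ver_4^+$}

Let $X=m\unit+nP$. Denote by $\Mat_X(A)$ the ring of endomorphisms of the right $A$-module $X\otimes A$ that commute with $\delta$, and by $\GL(X)(A)$ its group of units. In a basis $e_1,\dots,e_m,f_1,\dots,f_n,f_1',\dots,f_n'$ of $X$, these endomorphisms are the matrices
\begin{equation}\label{eq:matrix}
g=\begin{pmatrix}F&C&C'\\ B'&D&D'\\ B&E&D+E'\end{pmatrix},\qquad F'=0,
\end{equation}
with $B,C,D,E$ arbitrary matrices over $A$, and composition is the usual matrix product. The functor $\Mat_X$ is represented by the bialgebra
\[\cO=\bigoplus_{d\ge0}\cO_d,\qquad \cO_d=\Sym^d(X^*\otimes X).\]
We regard elements of $\cO$ as polynomial functions of $g$. Identities between such functions are meant to hold over every $A$, so they can be tested on generic matrices.

Write $X=X_1\oplus\dots\oplus X_{m+n}$, with $X_i=\unit$ for $i\le m$ and $X_{m+j}=P$. From now on, \emph{blocks} refer to this decomposition. Let $H=\prod_i\GL(X_i)$ be the block diagonal subgroup of $\GL(X)$, and let $U^+$ and $U^-$ be the upper and lower block unitriangular subgroups.

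\section{Generalities on polynomial representations}\label{sec:gen}

\subsection{Comodules and functors}\label{sec:dict}

The matrix coefficients of $X^{\otimes d}$ are given by the projection of $(X^{\otimes d})^*\otimes X^{\otimes d}\simeq(X^*\otimes X)^{\otimes d}$ onto its $S_d$-coinvariants $\cO_d$. Dually, $\cO_d^*$ is the Schur algebra
\[S(X,d):=\End_{kS_d}(X^{\otimes d}),\]
where $X^{\otimes d}$ is viewed as a vector space on which $S_d$ acts through the braiding.

The simple polynomial representations of $\GL(X)$ of degree $d$ are the composition factors of $X^{\otimes d}$. The algebra $S(X,d)$ contains $\delta$ and acts faithfully on $X^{\otimes d}$. These factors are therefore precisely the simple $S(X,d)$-modules, that is, the simple comodules of the ordinary coalgebra $\cO_d$.

Accordingly, a \textbf{polynomial representation} will be a finite-dimensional vector space $L$ together with $\rho=\rho_L\in\End_k(L)\otimes\cO$ such that
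\[\rho(1)=\id,\qquad \rho(gh)=\rho(g)\rho(h)\quad\text{for all }g,h\in\Mat_X(A).\]
It has degree $d$ if the entries of $\rho$ lie in $\cO_d$. The operator $\delta$ on $L$ is recovered from $\rho(1+s\delta)=1+s\delta$ over $k[s]/s^2$, with $s'=0$. This is the compatibility with the fundamental group required in \cite{CH,Hu}.

Let $\bB^d$ be the category of $kS_d$-modules that are direct sums of summands of the $X^{\otimes d}$, for $X\in\Ver_4^+$. Following \cite{Co,CH}, a \textbf{polynomial functor} of degree $d$ is a $k$-linear functor from $\bB^d$ to finite-dimensional vector spaces. Its evaluation on $X$ is its value on $X^{\otimes d}$, which is an $S(X,d)$-module. As for any Krull--Schmidt category, the simple functors are the $\Hom(M,-)/\rad(M,-)$, one for each indecomposable $M\in\bB^d$. We write $\mD_M(X)$ for their evaluations. The Fitting correspondence states that $\mD_M(X)=0$ unless $M$ is a summand of $X^{\otimes d}$, and that $M\mapsto\mD_M(X)$ is a bijection from the indecomposable summands of $X^{\otimes d}$ to the simple $S(X,d)$-modules, both up to isomorphism.

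\subsection{Highest weights}\label{sec:hw}

Let $L\ne0$ be a polynomial representation. The torus that acts by a scalar on each $X_i$ decomposes $L$ into weight spaces $L_\alpha$, with $\alpha\in\mathbb{N}^{m+n}$. Let $\rho_{\alpha\beta}$ be the component of $\rho$ from $L_\beta$ to $L_\alpha$. Multiplying $g$ on both sides by elements of the torus shows:
\begin{equation}\label{eq:weights}
\parbox{0.8\textwidth}{each monomial in an entry of $\rho_{\alpha\beta}$ has $\alpha_i$ factors from block row $i$ and $\beta_i$ factors from block column $i$, for every $i$.}
\end{equation}
In particular $H$ preserves the weight spaces. Let $\nu$ be the lexicographically largest weight of $L$. We call $L_\nu$ the \textbf{top weight space}. For simple $L$, the $H$-representation $L_\nu$ is the highest weight of $L$ in the sense of \cite{CH,Hu}.

\begin{lemma}\label{lem:top}
The group $U^+$ fixes every vector in $L_\nu$, and $U^-$ fixes every functional $\xi\in L_\nu^*\subset L^*$.
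\end{lemma}

\begin{proof}
Let $u\in U^+(A)$. A monomial that is non-zero at $u$ involves only blocks $(i,j)$ with $i\le j$. If it occurs in $\rho_{\alpha\beta}$, then $\alpha\ge\beta$ by \eqref{eq:weights}, with equality only if it involves diagonal blocks alone. Hence $\rho_{\alpha\beta}(u)=0$ for $\alpha<\beta$, and $\rho_{\beta\beta}(u)=\rho_{\beta\beta}(1)=\id$. Now take $\beta=\nu$. The argument for $U^-$ is the transpose.
\end{proof}

\begin{lemma}\label{lem:dense}
If $f\in\cO_d$ vanishes on $U^-HU^+$, then $f=0$.
\end{lemma}

\begin{proof}
Let $x\in\Mat_X(\cO)$ be the generic matrix, and put $A=\cO[s]/s^{d+1}$ with $s'=0$. Apply block Gaussian elimination to $1+sx$ in the ring $\Mat_X(A)$. Every pivot is the identity modulo $s$, hence invertible. So $1+sx\in U^-HU^+$ and $f(1+sx)=0$. The coefficient of $s^d$ in $f(1+sx)$ is $f$.
\end{proof}

\begin{proposition}\label{prop:BW}
Let $\theta\colon H\to\mathbb{G}_m$ be a character. Assume that some $c\in\cO_d$ satisfies $c(1)=1$ and
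\begin{equation}\label{eq:semi}
c(u_-h_1\,g\,h_2u_+)=\theta(h_1)\,c(g)\,\theta(h_2)\qquad\text{for }u_\pm\in U^\pm,\ h_1,h_2\in H.
\end{equation}
Then, up to isomorphism, there is exactly one simple polynomial representation of degree $d$ on whose top weight space $H$ acts by the scalar $\theta$. That space is one-dimensional.
\end{proposition}

\begin{proof}
The functions $f\in\cO_d$ with $f(u_-hg)=\theta(h)f(g)$, for $u_-\in U^-$ and $h\in H$, form a representation $I$ under right translation, and $c\in I$. If $f\in I$ is fixed by $U^+$, then $f(u_-hu_+)=\theta(h)f(1)$, so $f=f(1)c$ by Lemma~\ref{lem:dense}. By Lemma~\ref{lem:top}, every non-zero subrepresentation of $I$ thus has top weight space $kc$. Hence $I$ has a unique simple subrepresentation, and $H$ acts on its top weight space by $\theta$.

If $L$ is any representation as in the statement and $0\ne\xi\in L_\nu^*$, then $v\mapsto\xi\rho(-)v$ is a non-zero morphism $L\to\cO_d$. By Lemma~\ref{lem:top} it takes values in $I$, which proves uniqueness.
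\end{proof}

\section{Simple polynomial functors in $\Ver_4^+$}\label{sec:main}

\subsection{The fourth power map}

For $g$ as in \eqref{eq:matrix}, let $\Phi(g)$ be the $n\times n$ matrix with entries $D_{ij}^4\in\ker\delta$. This is a component of the Frobenius twist in \cite[\S4.1]{CH}.

\begin{lemma}\label{lem:Phi}
We have $\Phi(g_1g_2)=\Phi(g_1)\Phi(g_2)$.
\end{lemma}

\begin{proof}
Squaring the identities \eqref{eq:squares} shows that $a\mapsto a^4$ is a ring homomorphism $A\to\ker\delta$ that kills every $a'$. The $D$-part of $g_1g_2$ is $B_1'C_2+D_1D_2+D_1'E_2$, and only the middle term survives.
\end{proof}

For $X=P$ we obtain the character $\chi=D^4$ of $\GL(P)$. For partitions $\lambda,\mu$ of lengths $\ell(\lambda)\le m$ and $\ell(\mu)\le n$, we denote by $\lambda|\chi^\mu$ the character
\[h\;\mapsto\;\prod_{i=1}^mF_{ii}^{\lambda_i}\prod_{j=1}^nD_{jj}^{4\mu_j}\]
of $H$, and by $L(\lambda|\chi^\mu)$ the simple representation with this highest weight.

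\subsection{Representations of $\GL(\unit+P)$}

The following computation is the only information about small groups that we need.

\begin{lemma}\label{lem:key}
Let $N$ be a polynomial representation of $\GL(\unit+P)$ whose only weight is $(0,r)$, with $r>0$. Then $4$ divides $r$, and $\rho(g)=D^r\,\id$.
\end{lemma}

\begin{proof}
Here $F,B,C,D,E$ are elements of $A$. By \eqref{eq:weights} we can write $\rho(g)=\sigma(D,E)$, where the entries of $\sigma$ are homogeneous of degree $r$ in $D,D',E,E'$. We have $\sigma(1,0)=\id$. Apply $\rho$ to the product
\[
\begin{pmatrix}0&0&0\\B'&1&0\\B&0&1\end{pmatrix}
\begin{pmatrix}0&C&C'\\0&D&D'\\0&E&D+E'\end{pmatrix}.
\]
The first factor acts as $\sigma(1,0)=\id$, so
\begin{equation}\label{eq:shift}
\sigma(D+B'C,\,E+BC)=\sigma(D,E).
\end{equation}
The choice $B=1$, $C=E$ gives $\sigma(D,E)=\sigma(D,0)$. Therefore
\[\sigma(D,E)=D^r\,\id+D^{r-1}D'\,\beta\qquad\text{for some }\beta\in\End_k(N).\]

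Now let $A$ be free on $B,C,D$ and put $t=B'C$. Then $t$ and $t'=B'C'$ are linearly independent, and $t^2=tt'=(t')^2=0$. Substituting $1$ for $D$ in \eqref{eq:shift} gives
\[rt\,\id+t'\beta=0.\]
So $\beta=0$ and $r$ is even. Since $(D+t)^2=D^2+D't'$ by \eqref{eq:squares}, equation \eqref{eq:shift} now reads
\[D^r=(D+t)^r=D^r+\tfrac r2\,D^{r-2}D'B'C'.\]
The last monomial is non-zero in $A$, so $r/2$ is even.
\end{proof}

\subsection{The classification}

We treat representations first and then pass to functors.

\begin{theorem}\label{thm:rep}
Let $m\ge d$. The simple polynomial representations of $\GL(m\unit+nP)$ of degree $d$ are the pairwise non-isomorphic representations $L(\lambda|\chi^\mu)$, for partitions $\lambda,\mu$ with $|\lambda|+4|\mu|=d$ and $\ell(\mu)\le n$.
\end{theorem}

Each direction takes one lemma. The first holds for all $m$.

\begin{lemma}\label{lem:exist}
Let $\ell(\lambda)\le m$ and $\ell(\mu)\le n$. Then $\theta=\lambda|\chi^\mu$ satisfies the assumption of Proposition~\ref{prop:BW}, with $d=|\lambda|+4|\mu|$. In particular $L(\lambda|\chi^\mu)$ is polynomial of degree $d$.
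\end{lemma}

\begin{proof}
The matrices $F(g)$ and $\Phi(g)$ have entries in the commutative ring $\ker\delta$. With $\Delta_i$ the leading principal minor of size $i$, we can thus define $c\in\cO_d$ by
\[c(g)=\prod_{i=1}^m\Delta_i(F(g))^{\lambda_i-\lambda_{i+1}}\prod_{j=1}^n\Delta_j(\Phi(g))^{\mu_j-\mu_{j+1}}.\]
Let $b_-=u_-h_1$ and $b_+=h_2u_+$. The $C$-part of $b_-$ and the $B$-part of $b_+$ are zero, so $F(b_-gb_+)=F(b_-)F(g)F(b_+)$. The same holds for $\Phi$ by Lemma~\ref{lem:Phi}. Both $F$ and $\Phi$ send $b_-$ to a lower and $b_+$ to an upper triangular matrix. Hence \eqref{eq:semi} follows from the usual behaviour of leading minors.
\end{proof}

\begin{lemma}\label{lem:only}
Let $L\neq 0$ be a polynomial representation of degree $d\le m$. Then $H$ acts on its top weight space by a scalar $\lambda|\chi^\mu$, for partitions with $|\lambda|+4|\mu|=d$.
\end{lemma}

\begin{proof}
Write the largest weight as $\nu=(\lambda_1,\dots,\lambda_m,r_1,\dots,r_n)$. Permuting isomorphic summands of $X$ permutes the weights of $L$, so both $\lambda$ and $(r_1,\dots,r_n)$ are weakly decreasing. For $i\le m$, the group $\GL(X_i)$ acts on $L_\nu$ by $F_{ii}^{\lambda_i}$. It remains to show, for each $j$, that $4$ divides $r_j$ and that $\GL(X_{m+j})$ acts on $L_\nu$ by $D_{jj}^{r_j}$. If $r_j=0$, this is clear from \eqref{eq:weights}.

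Suppose $r_j>0$. Then $|\lambda|<d\le m$, so $\nu_m=\lambda_m=0$. Let $\Mat_{\unit+P}$ act on $L$ by extending endomorphisms of $X_m\oplus X_{m+j}$ by the identity on the other summands. This action maps $L_\nu$ into the sum of those $L_\alpha$ for which $\alpha$ agrees with $\nu$ outside the positions $m$ and $m+j$. For such a weight, $\alpha\le\nu$ gives $\alpha_m\le0$, while polynomiality gives $\alpha_m\ge0$. As $\alpha$ and $\nu$ both have sum $d$, we find $\alpha=\nu$. So $L_\nu$ is a polynomial representation of $\GL(\unit+P)$ whose only weight is $(0,r_j)$, and Lemma~\ref{lem:key} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rep}]
The listed representations are polynomial by Lemma~\ref{lem:exist}, since $\ell(\lambda)\le d\le m$, and their largest weights $(\lambda,4\mu)$ are distinct. The list is complete by Lemma~\ref{lem:only} and the uniqueness in Proposition~\ref{prop:BW}.
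\end{proof}

\begin{theorem}\label{thm:fun}
The indecomposable modules in $\bB^d$, and hence the simple polynomial functors of degree $d$ on $\Ver_4^+$, are in bijection with the pairs of partitions $(\lambda,\mu)$ such that $|\lambda|+4|\mu|=d$. The module $Y^{\lambda|\mu}$ attached to $(\lambda,\mu)$ satisfies
\[\mD_{Y^{\lambda|\mu}}(m\unit+nP)\simeq L(\lambda|\chi^\mu)\qquad\text{whenever }m\ge\ell(\lambda)\text{ and }n\ge\ell(\mu).\]
\end{theorem}

\begin{proof}
Let $W\subset X$ be the sum of the first $a$ copies of $\unit$ and the first $b$ copies of $P$, and let $e$ be the projection onto $W$. Then $W^{\otimes d}$ is the image of the idempotent $e^{\otimes d}\in S(X,d)$. Hence $\mD_M(W)=\rho(e)\mD_M(X)$ is the sum of the weight spaces of $\mD_M(X)$ whose weights are supported on $W$. Suppose that $\mD_M(X)\simeq L(\lambda|\chi^\mu)$, with $\ell(\lambda)\le a$ and $\ell(\mu)\le b$. Then the top weight space lies in $\mD_M(W)$. So $\mD_M(W)$ is non-zero, hence simple, and
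\begin{equation}\label{eq:trunc}
\mD_M(W)\simeq L(\lambda|\chi^\mu).
\end{equation}

An indecomposable $M\in\bB^d$ is a summand of $X^{\otimes d}$ for all large $X$. For such $X$, Theorem~\ref{thm:rep} gives a pair $(\lambda,\mu)$ with $\mD_M(X)\simeq L(\lambda|\chi^\mu)$. Apply \eqref{eq:trunc} to $Z=d\unit+dP$. It shows that the pair does not depend on $X$, and that $M$ is a summand of $Z^{\otimes d}$. The Fitting correspondence and Theorem~\ref{thm:rep} for $Z$ now give the bijection. Every object is a summand of a large $X$, so the last claim follows from \eqref{eq:trunc}.
\end{proof}

\begin{remark}
Theorems~\ref{thm:rep} and~\ref{thm:fun} contain \cite[Theorems~4.8 and~4.14]{CH}, which are stated for $m>d$ and for sufficiently large $m,n$ respectively. The range in Theorem~\ref{thm:fun} is the full range in which $\lambda|\chi^\mu$ is defined. We abbreviate $\mD_{Y^{\lambda|\mu}}$ to $\mD_{\lambda|\mu}$.
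\end{remark}

\subsection{A tensor product formula}

Hu conjectured a Steinberg tensor product theorem for $\GL(m\unit+nP)$ in \cite{Hu}. We prove the consequence of it recorded in \cite[Remark~4.18]{CH}. The last step follows the usual proof of Steinberg's theorem, see \cite[II.3]{Ja}, and \cite{Ku} for supergroups.

\begin{proposition}
If $\ell(\lambda)\le m$ and $\ell(\mu)\le n$, then
\[L(\lambda|\chi^\mu)\simeq L(\lambda|\unit)\otimes L(0|\chi^\mu).\]
Consequently $\mD_{\lambda|\mu}(X)\simeq\mD_{\lambda|0}(X)\otimes\mD_{0|\mu}(X)$ for every $X\in\Ver_4^+$.
\end{proposition}

\begin{proof}
Put $L=L(\lambda|\unit)$, and let $N$ be the pullback along $\Phi$ of the simple $\GL_n$-module of highest weight $\mu$. Since $\Phi$ maps $\GL(X)(k)$ onto $\GL_n(k)$, the representation $N$ is simple already for $\GL(X)(k)$. Its highest weight shows that $N\simeq L(0|\chi^\mu)$. As $\Phi(1+s\delta)=1$, the operator $\delta$ is zero on $N$, so $g$ acts on $L\otimes N$ by the Kronecker product $\rho_L(g)\otimes\rho_N(g)$. The top weight space of $L\otimes N$ is $\lambda|\chi^\mu$, and it suffices to show that a subrepresentation $K\neq0$ is all of $L\otimes N$.

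Let $e$ be the projection of $X$ onto $m\unit$. For $g,h\in\Mat_X(A)$ and $z\in k^\times$, the matrices
\[\tilde g=ge+(1-e),\qquad e_z=ze+(1-e),\qquad \tilde h=eh+(1-e)\]
are sent to $1$ by $\Phi$. Hence $K\otimes A$ is stable under $\rho_L(\tilde g)\rho_L(e_z)\rho_L(\tilde h)\otimes\id$. Since $L$ has degree $|\lambda|$, the coefficient of $z^{|\lambda|}$ in $\rho_L(e_z)$ is $\rho_L(e)$. Moreover $\tilde ge\tilde h=geh$. So $K\otimes A$ is stable under $\rho_L(g)\rho_L(e)\rho_L(h)\otimes\id$.

Take for $g$ and $h$ the two generic matrices over $\cO\otimes\cO$ and apply linear functionals. This shows that $K$ is stable under $R\rho_L(e)R\otimes\id$, where $R$ is the image of $S(X,|\lambda|)$ in $\End_k(L)$. By Burnside's theorem $R=\End_k(L)$, and $\rho_L(e)\ne0$ because it is the identity on the top weight space. Thus $K$ is stable under $\End_k(L)\otimes\id$, so $K=L\otimes N_0$ for a subspace $N_0\neq 0$ of $N$. This subspace is stable under $\GL(X)(k)$, whence $N_0=N$.

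For the last claim, realise the given object as a summand of a large one and apply its projection to the isomorphism just obtained, as in the proof of Theorem~\ref{thm:fun}.
\end{proof}

\end{document}
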